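# Near-Optimal Entanglement Classifiers for Arbitrary Bell-like Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Yung showed numerically that the correlators of a Bell experiment can be turned into entanglement classifiers that outperform Bell's inequalities. Here we determine how well such a classifier can perform if it must never label a separable state as entangled. For any set of correlators on $n$ qubits, measured at any angles, we construct a classifier by one convex optimization that needs no labelled states. On noisy random states of any rank, it works down to the lowest visibility attainable from the same data, up to a factor $O(n^2\ln^2n)$. This also gives the optimal trade-off between noise and the number of Pauli settings or correlators, up to polynomial factors. In two cases we find the exact asymptotic threshold. With $M$ mutually distant Pauli settings, the entanglement of a random pure state can be certified above visibility $1/M$, and not below. With two axes per party, the threshold is $\sqrt{n\ln n}\,(2/5)^{n/2}$, exponentially below that of every Bell inequality with two axes per party.

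## I. Introduction

Tomography of many qubits is expensive, so one would like to recognize entanglement from a small part of the data. Ma and Yung [1] proposed to feed the correlators of a Bell inequality into a neural network. Their *Bell-like predictors* improved on the CHSH inequality. For four qubits, they distinguished noisy random pure states from separable states using two axes per party.

Learned classifiers have since been tested experimentally and extended in several directions [2–5]. The evidence for their accuracy is empirical, and they can mislabel separable states. Tests that avoid this error include the geometric criteria of Badziąg *et al.* [6] and the data-driven witnesses of Ref. [7]. These works do not determine how much noise a general set of correlators can tolerate on a typical state.

Several limitations are also known. Deciding separability of every state from fixed observables requires tomographically complete data [8]. For bipartite random states with an $s$-dimensional environment, Liu *et al.* [9] proved that $\Omega(s/\ln s)$ observables are necessary. Their bound does not depend on which observables are measured, is trivial for pure states, and has no accompanying classifier. The geometric estimates of Refs. [10, 11] concern the full density matrix.

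In this work we give a classifier and a matching impossibility result for every choice of correlators.

### A. Overview and main results

The test states are random states of $n$ qubits with an $s$-dimensional environment, mixed with white noise at visibility $p$. We answer four questions.

1. *Given the measurements, how should the coefficients of the inequality be chosen?* A convex program gives the coefficients and a number $\Lambda$. The critical visibility is $\sqrt{2^ns/\Lambda}$, within a factor $O(n\ln n)$, both for our classifier and for the best possible one (Theorem 1).

2. *How many measurements are needed?* We find the largest $\Lambda$ for a given number of Pauli correlators, and, up to a constant, for a given number of Pauli settings (Theorem 2). For Hilbert–Schmidt random states, $2^{n/2}$ settings are necessary and sufficient up to polynomial factors. Pauli tomography uses $3^n$.

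3. *What can very few settings achieve?* For pure states and $M$ mutually distant settings, the threshold is $(1+o(1))/M$ (Theorem 3).

4. *What is the exact limit of the $(3^n-1)$-feature predictor of Ref. [1]?* It is $p^2(5/2)^n/s=(1+o(1))\,n\ln n$, and our classifier attains it (Theorem 4).

**Table I.** Critical visibility for Haar-random pure states, with $L=6n\ln(44n)$.

| Data | Test | Critical visibility |
|---|---|---|
| Two axes per party | Any Bell inequality | at least $(2/3)^{n/2}/(2L)$ |
| Two axes per party | Eq. (4), optimal | $(1+o(1))\sqrt{n\ln n}\,(2/5)^{n/2}$ |
| $M$ distant Pauli settings | Eq. (8), optimal | $(1+o(1))/M$ |
| $n+1$ collective settings | Eq. (4) | at most $O(L)\,(2/3)^{n/2}$ |

## II. Challenges of entanglement detection with partial information

### A. Separable states and Bell-like features

Let $n\ge2$ and $D=2^n$. As in Ref. [1], *entangled* means not fully separable, the measurements are trusted, and expectation values are known exactly.

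A *correlator* is an operator $\bigotimes_{j\in S}a_j\cdot\sigma$, where the support $S$ is a nonempty set of qubits and the $a_j$ are arbitrary unit vectors. A *setting* assigns one axis to each qubit and provides one correlator for each $S$.

Fix a set of correlators. Let $O_1,\dots,O_m$ be a basis of their real span, orthonormal for $\mathrm{Tr}(AB)/D$. Correlators with different supports are orthogonal, so each $O_i$ can be given a definite support. The data are equivalent to the *feature vector* $x$, where $x_i=\mathrm{Tr}(\rho O_i)$.

Write $v(\phi)$ for the feature vector of the pure product state with Bloch vectors $\phi=(\phi_1,\dots,\phi_n)$. It is affine in each $\phi_j$. The feature vectors of separable states form the set
$$K=\operatorname{conv}\{v(\phi)\},$$
which contains $0$.

A classifier is *sound* if it never labels a separable state as entangled. If $x\in K$, no sound classifier detects the state, whatever its architecture. If $x\notin K$, we say that the data *certify* entanglement.

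### B. The ensemble

Let $G$ be a $D\times s$ matrix of independent standard complex Gaussians, and put $N=Ds$. We test on
$$\rho=p\,\omega+(1-p)\frac ID,\qquad \omega=\frac{GG^\dagger}{\mathrm{Tr}\,GG^\dagger}.\tag{1}$$
For $s=1$, $\omega$ is a Haar-random pure state. For $s=D$, it has the Hilbert–Schmidt distribution. Both distributions appear in Ref. [1].

The features of (1) are
$$x=\frac{p}{\gamma\sqrt N}\,\xi,\qquad \xi_i=\frac{\mathrm{Tr}(G^\dagger O_iG)}{\sqrt N},\qquad\gamma=\frac{\mathrm{Tr}\,GG^\dagger}{N}.\tag{2}$$
Here $\gamma$ has mean $1$ and variance $1/N$. Below, "with high probability" means with probability tending to one as $n\to\infty$, uniformly in $p$ and $s$.

## III. Optimizing the Bell operator

### A. Training phase of the predictor

For a probability measure $\nu$ on pure product states, put $\Sigma_\nu=\int vv^T\,d\nu$. Training consists of solving the convex problem
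$$\Lambda=\min_\nu\ \mathrm{Tr}\,\Sigma_\nu^{-1}.\tag{3}$$
In statistics this is an A-optimal design problem. The inequality in the following lemma is an instance of Kiefer's equivalence theorem [12].

**Lemma 1.** *There is a minimizer $\nu$ with $\int v\,d\nu=0$. Its matrix $\Sigma$ satisfies $|\Sigma^{-1}v(\phi)|^2\le\Lambda$ for every $\phi$.*

*Proof.* The matrices $\Sigma_\nu$ form a compact convex set, and the uniform measure gives $\Sigma_\nu\ge3^{-n}I$. Hence the minimum is finite and attained.

A sign change $\phi_j\to\pm\phi_j$ multiplies each $v_i$ by the product of the signs on its support. This preserves the objective. By convexity, the average of a minimizer over all sign changes is again a minimizer, and it has mean zero.

Finally, the derivative of $\mathrm{Tr}[(1-t)\Sigma+t\,vv^T]^{-1}$ at $t=0$ is $\Lambda-|\Sigma^{-1}v|^2$. It must be nonnegative. ∎

Define $h_x(\phi)=v(\phi)^T\Sigma^{-1}x$. Our predictor outputs *entangled* when
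$$x^T\Sigma^{-1}x>\max_\phi h_x(\phi).\tag{4}$$
It tests a Bell-like inequality whose coefficients $\Sigma^{-1}x$ are read from the data. It needs no knowledge of $p$, $s$ or $\omega$.

The predictor is sound for every $n$. Indeed, if $x$ is an average of vectors $v(\phi)$, then the left side of (4) is the same average of $h_x(\phi)$. Criteria of this form, with a free choice of metric, are due to Badziąg *et al.* [6]. Our contribution is the choice (3) and the proof of its near-optimality.

The same function also produces separable models. For any $\nu$ with mean zero and invertible $\Sigma_\nu$,
$$\int(1+v^T\Sigma_\nu^{-1}x)\,d\nu=1,\qquad\int v\,(1+v^T\Sigma_\nu^{-1}x)\,d\nu=x.\tag{5}$$
Thus $x\in K$ whenever this density is nonnegative on the support of $\nu$. For complete data and uniform $\nu$, this is the construction of Braunstein *et al.* [13].

### B. Testing phase of the predictor

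Put
$$\beta=p\sqrt{\frac{\Lambda}{2^ns}},\qquad L=6n\ln(44n).$$

**Theorem 1.** *For every set of correlators and all $n,s,p$:*

*(a) The predictor (4) detects the state (1) with probability at least $1-8\sqrt{L/\beta}-3\cdot2^{-n}$.*

*(b) If $\beta\le1/(2L)$, then with probability at least $1-6\cdot2^{-n}$ no sound classifier detects it.*

*(c) With probability at least $1-12\sqrt{L/\beta}-3\cdot2^{-n}$, the data certify entanglement of $p\omega+(1-p)\tau$ for all separable $\tau$ simultaneously.*

The proof uses the following estimates, derived in Sec. S1.

**Lemma 2.** *(i) If $u(\phi)\in\mathbb R^m$ is affine in each $\phi_j$ and $|u(\phi)|\le1$, then $\max_\phi|u(\phi)\cdot\xi|\le L$ with probability at least $1-2e^{-n}$.*

*(ii) The variable $Q=\xi^T\Sigma^{-1}\xi$ satisfies $\Pr(Q\le\varepsilon^2\Lambda/2)\le4\varepsilon$ for every $\varepsilon>0$.*

*Proof of Theorem 1.* By Lemmas 1 and 2(i), $\max|h_\xi|\le L\sqrt\Lambda$ except with probability $2e^{-n}$. Chebyshev's inequality gives $\Pr(\gamma>2)\le1/N$ and $\Pr(\gamma<1/2)\le4/N$.

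(a) By (2), the condition (4) is equivalent to
$$\frac{\beta Q}{\gamma\Lambda}>\frac{\max h_\xi}{\sqrt\Lambda}.\tag{6}$$
It therefore suffices that $\gamma\le2$ and $Q>2L\Lambda/\beta$. Apply Lemma 2(ii) with $\varepsilon=2\sqrt{L/\beta}$.

(b) If $\gamma\ge1/2$, then $|h_x|\le\beta L/\gamma\le1$. Equation (5) gives $x\in K$.

(c) The functional $y\mapsto\xi^T\Sigma^{-1}y/\sqrt\Lambda$ has modulus at most $L$ on $K$. On the features of $p\omega+(1-p)\tau$, it is at least $\beta Q/(\gamma\Lambda)-L$. This exceeds $L$ if $\gamma\le2$ and $Q>4L\Lambda/\beta$. Take $\varepsilon=\sqrt{8L/\beta}$. ∎

## IV. Classifying states with a limited number of measurements

### A. The optimal trade-off

Suppose that the correlators are Pauli strings, and that $m_S$ of them have support $S$. A Pauli setting *covers* a string if it agrees with the string on its support. For a distribution $\mu$ on Pauli settings, let $\mu(P)$ be the probability of covering $P$. Then
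$$\sum_Sm_S^2\le\Lambda\le\sum_P\frac1{\mu(P)}.\tag{7}$$

For the upper bound, draw a setting from $\mu$ and then a uniformly random state of its product basis. This gives $\Sigma_\nu=\operatorname{diag}\mu(P)$. The same type of cost appears in Pauli measurement scheduling [14].

For the lower bound, the strings with support $S$ satisfy $\sum_Pv_P(\phi)^2\le1$. Now use $(\Sigma^{-1})_{PP}\ge1/\Sigma_{PP}$ and the Cauchy–Schwarz inequality.

**Theorem 2.** *Let each party use $k\in\{2,3\}$ fixed Pauli axes.*

*(a) The largest $\Lambda$ attainable with $m\le k^n$ correlators is $m^2$.*

*(b) The largest $\Lambda$ attainable with at most $M$ settings lies between $0.39\,U$ and $2U$, where*
$$U=\sum_{w=1}^n\binom nw\min(M,k^w)^2.$$

*Proof.* (a) Choose one covering setting per string, and sample these uniformly. Then (7) gives $\Lambda\le m^2$. Equality holds when all strings have full support.

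(b) Let $\mu$ be the equal mixture of the uniform distributions on the chosen settings and on all $k^n$ settings. A covered string with $|S|=w$ has $1/\mu(P)\le2\min(M,k^w)$. Also $m_S\le\min(M,k^w)$. Hence $\Lambda\le2U$.

Conversely, for $M$ independent uniform settings,
$$\mathbb E\,m_S=k^w\left[1-(1-k^{-w})^M\right]\ge(1-e^{-1})\min(M,k^w).$$
This coverage estimate also appears in Ref. [15]. By (7) and Jensen's inequality, $\mathbb E\Lambda\ge(1-e^{-1})^2U$. ∎

Combine this with Theorem 1 at $p=1$. Up to polynomial factors, Haar-random pure states require $2^{n/2}$ Pauli correlators. Hilbert–Schmidt states require $2^n$ Pauli correlators, or $2^{n/2}$ Pauli settings. Each number is both necessary and sufficient.

For $k=2$ and $M=2^{an}$, the largest term of $U$ gives the best critical visibility as $\sqrt s\,2^{-E(a)n+o(n)}$. With $H$ the binary entropy,
$$E(a)=\begin{cases}a,&0\le a\le1/2,\\ a-\tfrac12[1-H(a)],&1/2\le a\le4/5,\\ \tfrac12\log_2(5/2),&4/5\le a\le1.\end{cases}$$
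Thus $2^{4n/5}$ of the $2^n$ settings already give the best exponent.

### B. An exact threshold for few settings

For small $M$, the factors of $L$ in Theorem 1 matter, and a different test removes them. Fix a small $\varepsilon$, and let $R_b$ be the set of the $\varepsilon D$ least likely outcomes of the setting $b$ in the data. Output *entangled* when
$$\sum_b\Pr\nolimits_\rho(R_b\mid b)<\min_\phi\sum_b\Pr\nolimits_\phi(R_b\mid b).\tag{8}$$
This test is sound by convexity.

**Theorem 3.** *Let $s=1$ and fix $\delta\in(0,1)$. Take $M\ge2$ Pauli settings, any two of which differ on at least $d$ qubits, with $M^2n^2(3/4)^d\to0$. Let $\varepsilon\le\delta/8$ be a fixed power of $1/2$.*

*(a) If $p\ge(1+\delta)/M$, the test (8) detects the state with high probability.*

*(b) If $p\le(1-\delta)/M$, then with high probability no sound classifier detects it.*

The proof is in Sec. S2. By the Gilbert–Varshamov bound with $d=\lfloor n/3\rfloor$, such settings exist for all $M\le2^{0.06n}$ and large $n$, using only the axes $X$ and $Z$.

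In particular, the two settings "all $X$" and "all $Z$" tolerate any fixed noise fraction below $1/2$ for almost all pure states. Tóth and Gühne [16] obtained this tolerance with two settings for GHZ and cluster states. The robust certification of almost all states in Ref. [17] assumes a known target, whereas (8) does not.

### C. The effect of the measurement angles

Angles other than the Pauli axes can help exponentially. In setting $l=0,\dots,n$, let every party measure $A_l=Z\cos\theta_l+X\sin\theta_l$, where $\theta_l=\pi l/(n+1)$. For $|S|=w$, a discrete Fourier transform as in Ref. [18] gives
$$\sum_le^{iw\theta_l}A_l^{\otimes S}=(n+1)2^{-w}(Z+iX)^{\otimes S}.$$

The Hermitian part of $(Z+iX)^{\otimes S}$ therefore lies in the span of the correlators. Its squared norm is $2^{w-1}$, and its expectation in a product state has modulus at most one. Using $(\Sigma^{-1})_{ii}\ge1/\Sigma_{ii}$, we obtain
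$$\Lambda\ge\sum_{S\ne\emptyset}2^{|S|-1}=\frac{3^n-1}{2}.$$
For pure states these settings thus reach visibility $O(L)(2/3)^{n/2}$. By Theorems 1 and 2, any $n+1$ Pauli settings require visibility $\Omega(1/(nL))$.

## V. Many-qubit systems with two axes per party

We now take the features of the four-qubit predictor in Ref. [1]: all $3^n-1$ correlators of two non-collinear axes per party. The ensemble (1) is invariant under local rotations, and only the span of the correlators matters. We may therefore take the axes to be $X$ and $Z$.

Let the $\phi_j$ be independent and uniform on the $X$–$Z$ circle. Then $\Sigma_\nu=\operatorname{diag}(2^{-|P|})$, where $|P|$ is the size of the support of $P$. This attains the lower bound in (7), so $\Lambda=5^n-1$. The predictor becomes
$$\sum_P2^{|P|}x_P^2>\max_\phi\sum_P2^{|P|}x_Pv_P(\phi).\tag{9}$$

**Theorem 4.** *Fix $\delta\in(0,1)$, and let $p$ and $s$ depend arbitrarily on $n$.*

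*(a) If $p^2(5/2)^n/s\ge(1+\delta)\,n\ln n$, the predictor (9) detects the state (1) with high probability.*

*(b) If $p^2(5/2)^n/s\le(1-\delta)\,n\ln n$, then with high probability no sound classifier detects it.*

The proof is in Sec. S3. The critical value of $\beta$ here is $\sqrt{n\ln n}$. In Theorem 3 it is $1$, because (7) gives $\Lambda=(1+o(1))M^2D$ there. Some polynomial gap in Theorem 1 is therefore unavoidable.

We draw three comparisons. The bounds used in the first two are derived in Sec. S4.

*Bell's inequalities.* If $p^2(3/2)^n/s\le1/(2L)^2$, then with high probability the state violates no Bell inequality with two axes per party. This holds even if the axes are optimized for the state. For pure states, (9) therefore reaches a visibility smaller by a factor $(3/5)^{n/2}\,\mathrm{poly}(n)$.

At $p=1$, it also detects almost all Hilbert–Schmidt states, while such Bell inequalities detect almost none. The two-qubit predictor of Ref. [1] did no better than a constant guess on this ensemble. For large $n$, the corresponding features suffice for a proof of entanglement.

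*Bound entanglement.* If $s\ge100D$, then with high probability $\omega$ has a positive partial transpose across every cut; see also Ref. [19]. The predictor (9) still detects it up to $s=(1-\delta)(5/2)^n/(n\ln n)$.

*The two-channel task of Ref. [1].* One channel emits separable states. The other emits $p|\psi\rangle\langle\psi|+(1-p)\tau$, with $\psi$ Haar-random, $\tau$ separable and $p$ uniform on $[0,1]$. The test $x\notin K$ makes no errors on the first channel. Integrating Theorem 1(c) over $p$ bounds its mismatch rate on the second by $O(\sqrt L\,(2/5)^{n/4})$, for any distribution of $\tau$.

## VI. Conclusion

For every set of qubit correlators, the number $\Lambda$ determines the noise tolerance on random states up to a polynomial factor. The program that defines $\Lambda$ also supplies the classifier. We obtained the resulting measurement costs, and exact asymptotic thresholds for distant Pauli settings and for two axes per party.

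Soundness holds for all states and all $n$. The performance guarantees concern random states and are informative for large $n$; they do not give improved match rates for two to four qubits. We have not analyzed finite measurement statistics, and we do not claim that the optimizations run in time polynomial in $n$.

---

# Supplementary Information

## S1. Proof of Lemma 2

Let $u$ be a unit vector. Diagonalizing the traceless operator $\sum_iu_iO_i\otimes I_s/\sqrt N$ gives
$$u\cdot\xi=\sum_a\lambda_a(E_a-1),\qquad\sum_a\lambda_a^2=1,$$
where the $E_a$ are independent exponential variables of mean one.

Suppose that $|\lambda_a|\le\kappa$; one can always take $\kappa=1$. For $0<\theta<1/\kappa$, the logarithmic moment generating function of $\pm u\cdot\xi$ is at most $\theta^2/[2(1-\kappa\theta)]$. The Chernoff bound [20, Sec. 2.4] gives
$$\Pr\left(|u\cdot\xi|>\sqrt{2t}+\kappa t\right)\le2e^{-t}.\tag{S1}$$

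**(i)** We use a net argument of the type in Ref. [10]. Suppose that the convex hull of a finite set $\mathcal N$ of unit vectors contains the centered ball of radius $r$. Then every unit vector is an affine combination of points of $\mathcal N$ whose coefficients have absolute sum at most $2/r-1$. Any function $F$ that is affine in each $\phi_j$ therefore obeys
$$\max|F|\le(2/r-1)^n\max_{\mathcal N^n}|F|.\tag{S2}$$

A maximal $n^{-1/2}$-separated subset of the sphere has at most $16n$ points, by comparison of areas. It allows $r=1-1/(2n)$, so the prefactor in (S2) is at most $3$.

Apply (S1) on $\mathcal N^n$ with $t=n\ln(44n)$. The failure probability is at most $2(16/44)^n\le2e^{-n}$. Outside this event the maximum is at most $3(\sqrt{2t}+t)\le L$.

**(ii)** The variable $u\cdot\xi$ is log-concave with variance one, so its density is at most one [21, Lemma 5.5]. Thus $\Pr(|u\cdot\xi|\le\varepsilon)\le2\varepsilon$.

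In an eigenbasis of $\Sigma$, we have $Q/\Lambda=\sum_ia_i\xi_i^2$, with $a_i\ge0$ and $\sum_i a_i=1$. If this is at most $\varepsilon^2/2$, the indices with $|\xi_i|\le\varepsilon$ carry weight at least $1/2$. Their expected weight is at most $2\varepsilon$. Markov's inequality completes the proof. ∎

## S2. Proof of Theorem 3

The hypothesis implies $M\le(4/3)^{n/2}$ for large $n$.

**(a)** In each setting, the outcome probabilities of $\omega$ are $E_o/(\gamma D)$, with independent exponentials $E_o$. We have $\Pr(E_o\le3\varepsilon/2)\ge1.35\,\varepsilon$. By Chebyshev's inequality, except with probability $O(M/D)$, we have $\gamma\ge3/4$ and each setting has at least $\varepsilon D$ outcomes with $E_o\le3\varepsilon/2$. Then
$$\sum_b\Pr\nolimits_\rho(R_b\mid b)\le M\varepsilon(1-p+2\varepsilon p)\le\varepsilon(M-1-\delta/2).\tag{S3}$$

For a product state, the sum of squared outcome probabilities in setting $b$ is
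$$c_b(\phi)=\prod_j\frac{1+(\phi_j\cdot b_j)^2}2.$$
A qubit on which $b$ and $b'$ differ contributes a factor at most $9/16$ to $c_bc_{b'}$. Hence $c_b(\phi)\le(3/4)^d$ for all settings except at most one.

Each $R_b$ is a uniformly random set of size $\varepsilon D$. It can be generated by including outcomes independently with probability $\varepsilon$ and conditioning on the size. That size is the mode, so it has probability at least $1/(D+1)$. Hoeffding's inequality then shows that, for fixed $\phi$, the event $\Pr_\phi(R_b\mid b)\le\varepsilon-\eta$ has probability at most
$$(D+1)\exp[-2\eta^2/c_b(\phi)].$$

Take $\eta=\varepsilon\delta/(8M)$ and an $(\eta/n)$-net on each Bloch sphere. The product net has $e^{O(n^2)}$ points, and it approximates the probability of every event within $\eta$. Since $\eta^2(4/3)^d/n^2\to\infty$, a union bound over the net and the settings gives, with high probability,
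$$\min_\phi\sum_b\Pr\nolimits_\phi(R_b\mid b)\ge(M-1)\varepsilon-2M\eta=\varepsilon(M-1-\delta/4).$$
Together with (S3), this proves (8).

**(b)** Apply (5) to the measure that chooses a uniform setting $b$ and a uniform outcome $o$. Let $n_P$ be the number of settings that cover $P$, and let $\chi_P(o)=\pm1$ be the value of $P$. The density in (5) is
$$1+M\sum_P x_P\chi_P(o)-M\sum_P\left(1-\frac1{n_P}\right)x_P\chi_P(o),$$
where the sums run over the nonidentity strings covered by $b$.

The first sum equals $p[D\Pr_\omega(o\mid b)-1]\ge-p$. The second has at most $M2^{n-d}$ nonzero terms. Apply (S1) with $t=2n$ to all $MD\le e^n$ pairs $(b,o)$. With high probability, the second sum is uniformly $O(pn\sqrt{M2^{-d}})=o(p)$.

The density is therefore at least $1-Mp(1+o(1))>0$, and $x\in K$. ∎

## S3. Proof of Theorem 4

Let $\nu$ be the uniform measure on the torus of product states in the $X$–$Z$ plane. The maximum in (9) is attained on this torus. Regard $G$ as a vector $g\in\mathbb C^N$, and write
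$$f(\phi)=\frac{h_\xi(\phi)}{\sqrt\Lambda}=g^\dagger A(\phi)g,\qquad A(\phi)=\frac{\left[\bigotimes_j(I+2\phi_j\cdot\sigma)-I\right]\otimes I_s}{\sqrt{N\Lambda}}.$$
Then $\mathrm{Tr}A=0$, $\mathrm{Tr}A^2=1$, and $\|A\|\le\kappa:=2(9/10)^{n/2}$. Moreover,
$$C(\phi,\phi'):=\mathrm{Tr}[A(\phi)A(\phi')]=C_0+O(5^{-n}),\qquad C_0=\prod_j\frac{1+4\phi_j\cdot\phi_j'}5 .$$
Translations of the torus act by unitary conjugation on $A$, so they preserve the law of $f$.

### A. Detection above the threshold

Use (S2) on the circle, with a regular polygon of $\ell=\lceil\sqrt{n\ln n}\rceil$ vertices. Then $r=\cos(\pi/\ell)$, and the prefactor is $1+o(1)$. Equation (S1) with $t=n\ln\ell+n$ gives
$$\max|f|\le(1+o(1))\sqrt{n\ln n}$$
with high probability.

The $\xi_P$ are centered and uncorrelated, with variance one. Each joint fourth cumulant is a sum of six traces, each of modulus at most $1/N$. Since $Q=\sum_P2^{|P|}\xi_P^2$,
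$$\mathbb EQ=\Lambda,\qquad\operatorname{Var}Q\le2\cdot9^n+6\Lambda^2/N=o(\Lambda^2).$$
Thus $Q/(\gamma\Lambda)\to1$ in probability, and (6) proves part (a).

### B. A separable model below the threshold

The linear density (5) is not sufficient near the threshold. We instead concentrate the weight on product states where $f$ is large.

Put $\alpha^2=(1-\delta/2)\,n\ln n$, and define the nonnegative function
$$q(\phi)=\sqrt{1+\alpha^2}\,\exp\left[\alpha f-\frac{\alpha^2}2-\frac{\alpha^2(f-\alpha)^2}2\right].$$
Completing the square gives
$$q\le\sqrt{e(1+\alpha^2)}\;e^{\alpha^2/2}.\tag{S4}$$

Let $\Pi$ be the orthogonal projection in $L^2(\nu)$ onto the functions affine in each $\phi_j$. Its kernel is $\mathcal K=\prod_j(1+2\phi_j\cdot\phi'_j)$, and
$$|\mathcal K|\le3^n,\qquad\int\mathcal K^2\,d\nu(\phi')=3^n,\qquad\max|\Pi F|\le3^{n/2}\|\Pi F\|_{L^2(\nu)}.\tag{S5}$$
We will prove that
$$\Pi q=1+\alpha f+\Delta,\qquad\eta:=\max|\Delta|\to0\ \text{ in probability}.\tag{S6}$$

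This implies part (b). Indeed, $(q-\Delta+\eta)/(1+\eta)$ is then a probability density with respect to $\nu$. The corresponding separable state has features
$$\frac\alpha{1+\eta}\int fv\,d\nu=\frac{\alpha}{1+\eta}\,\frac\xi{\sqrt\Lambda}.$$
Our data are $x=(\beta/\gamma)\,\xi/\sqrt\Lambda$, and $\beta/\gamma\le\alpha/(1+\eta)$ with high probability. Since $K$ is convex and contains $0$, we get $x\in K$.

In the proof of (S6), *small* means $O(e^{-cn})$ for some $c>0$. All constants may depend on $\delta$, but not on $s$.

**Step 1: Wiener chaos expansion.** We use three standard facts about Gaussian spaces [22]. Colons denote Wick ordering.

- The chaos components of a square-integrable $F(g)$ are the Wick-ordered homogeneous Taylor terms of $z\mapsto\mathbb EF(g+z)$. Components of different degrees are orthogonal.
- For an operator $T$ on $(\mathbb C^N)^{\otimes j}$, put $H_j[T]={:}\langle g^{\otimes j},Tg^{\otimes j}\rangle{:}/j!$. If $\mathcal S_j$ projects onto the symmetric subspace, Wick's theorem gives
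$$\mathbb E\,H_j[T]\,\overline{H_j[T']}=\mathrm{Tr}(\mathcal S_jT\mathcal S_jT'^\dagger).\tag{S7}$$
In particular, $\|H_j[T]\|_{L^2(g)}\le\|T\|_2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.
- A polynomial $F$ of degree at most $2J$ in Gaussian variables satisfies $\|F\|_{L^t}\le(t-1)^J\|F\|_{L^2}$ for $t\ge2$ (hypercontractivity).

Let $y$ be normal with mean zero and variance $\alpha^2$, and put $\zeta=\alpha+iy$. Then
$$q=\sqrt{1+\alpha^2}\;\mathbb E_y\,e^{\zeta f-\alpha^2/2-i\alpha y}.$$
For $|\zeta|\le2n^2$ and large $n$,
$$\mathcal M(\zeta):=\mathbb E_g\,e^{\zeta f}=\det(I-\zeta A)^{-1}=\exp[\zeta^2/2+O(n^6\kappa)].$$

Let $\tilde q$ be the contribution to $q$ from $|y|\le n^2$. The discarded part has $L^2(g)$ norm at most
$$2\sqrt{1+\alpha^2}\,e^{-n^4/(2\alpha^2)}\mathcal M(2\alpha)^{1/2}\le e^{-n^2}.$$
By (S5), it is negligible in (S6).

We can write $\tilde q=\int e^{\zeta f}\mathcal M(\zeta)^{-1}\,d\vartheta(y)$ for a complex measure $\vartheta$ on $|y|\le n^2$. Its density is $1+O(n^6\kappa)$ times the centered normal density of variance $\alpha^2/(1+\alpha^2)$. Hence its total variation is at most $2$, and both $\int d\vartheta-1$ and $\int\zeta\,d\vartheta-\alpha$ are small.

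A Gaussian integration gives
$$\mathbb E\,e^{\zeta(g+z)^\dagger A(g+z)}=\mathcal M(\zeta)\,e^{z^\dagger Bz},\qquad B=\zeta A(I-\zeta A)^{-1}.$$
The chaos expansion is therefore
$$\tilde q=\sum_{j\ge0}q_j,\qquad q_j=\int H_j[B^{\otimes j}]\,d\vartheta.$$
The matrices $B$ satisfy
$$\|B\|=O(n^2\kappa),\qquad\|B\|_2=O(n^2),\qquad\|B-\zeta A\|_2=O(n^4\kappa).\tag{S8}$$

**Step 2: high degrees.** Put $R=\sum_{j>J}q_j$, where $J$ is a constant chosen below.

Let $B$ and $B'$ correspond to $(\phi,\zeta)$ and $(\phi',\zeta')$, and put $\varrho=n^7(|C_0|+\kappa)$. For large $n$, (S8) gives
$$|\mathrm{Tr}\,BB'^\dagger|\le\varrho,\qquad|\mathrm{Tr}(BB'^\dagger)^t|\le\|BB'^\dagger\|_2^t\le\varrho^t\quad(t\ge2).$$
For $T=B^{\otimes j}$ and $T'=B'^{\otimes j}$, the right side of (S7) is an average over permutations of products of these traces, one for each cycle. Thus
$$\left|\mathbb E\,q_j(\phi)\overline{q_j(\phi')}\right|\le4\varrho^j.$$

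If $|C_0|\le n^{-8}$, then $\varrho\le1/2$, and summation gives $|\mathbb E\,R(\phi)\overline{R(\phi')}|\le8\varrho^{J+1}$.

For the remaining pairs, we use
$$\left|\mathbb E\,R(\phi)\overline{R(\phi')}\right|\le\mathbb E|\tilde q|^2=O(\alpha e^{\alpha^2/2}).$$
This follows from orthogonality, (S4), and $\mathbb Eq=1+o(1)$.

On $[-\pi,\pi]$, we have $|1+4\cos\theta|/5\le e^{-c\theta^2}$ for an absolute constant $c>0$. Hence there is an absolute constant $c_0$ such that
$$\iint|C_0|^t\,d\nu\,d\nu\le(c_0/\sqrt t)^n\qquad(t\ge1).\tag{S9}$$
Markov's inequality with $t=n/\ln n$ shows that the pairs with $|C_0|>n^{-8}$ have measure at most $\exp[-\tfrac12n\ln n+O(n\ln\ln n)]$. Also by (S9), we can fix $J$ so large that $\iint\varrho^{J+1}=O(10^{-n})$.

Combining these bounds with (S5),
$$\mathbb E\max|\Pi R|^2\le9^n\iint\left|\mathbb E\,R(\phi)\overline{R(\phi')}\right|\le O(0.9^n)+e^{-(\delta/4)n\ln n+O(n\ln\ln n)}.$$
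This is small.

**Step 3: low degrees.** For $j\le J$, (S7) and (S8) give
$$q_j=a_jH_j[A^{\otimes j}]+(\text{small in }L^2(g)),\qquad a_j=\int\zeta^j\,d\vartheta=O(n^{2J}),$$
uniformly in $\phi$. The terms $j=0,1$ sum to $1+\alpha f$, up to a small error.

For $j\ge2$, apply (S7) to $T=\int\mathcal K(\phi,\phi')A(\phi')^{\otimes j}\,d\nu(\phi')$, and integrate over $\phi$. Since $\Pi^2=\Pi$ and $|C|\le1$,
$$\mathbb E\left\|\Pi H_j[A^{\otimes j}]\right\|_{L^2(\nu)}^2\le\iint\mathcal K\,C^j\le\left(3^n\iint C^4\right)^{1/2}=O\left((435/625)^{n/2}\right).$$
In the last step we used that the average of $(1+4\cos\theta)^4$ is $145$.

It follows that $\Delta_0=\Pi\sum_{j\le J}q_j-1-\alpha f$ has small mean square over $g$ and $\phi$. By translation invariance, $\Delta_0(\phi)$ is small in $L^2(g)$ at every fixed $\phi$.

This variable is a polynomial of degree at most $2J$ in $g$ and $\bar g$. Use hypercontractivity with $t=n^2$, together with the polygonal net of Sec. S3 A. We obtain
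$$\mathbb E\max|\Delta_0|\le(1+o(1))\,(\ell^n)^{1/n^2}\,n^{2J}\,\|\Delta_0(\phi)\|_{L^2(g)},$$
which is small. Steps 1–3 prove (S6). ∎

## S4. Bell's inequalities and the partial transpose

**Locality.** Suppose that $p^2(3/2)^n/s\le1/(2L)^2$. Apply Lemma 2(i) to the set of all nonidentity Pauli strings, with $u_P=2^{|P|/2}3^{-n/2}v_P$. With probability at least $1-6\cdot2^{-n}$,
$$\mathrm{Tr}\Big[\rho\bigotimes_j(I+\sqrt2\,\phi_j\cdot\sigma)\Big]\ge0\tag{S10}$$
for all unit vectors $\phi_j$. By convexity, it then holds for all $|\phi_j|\le1$.

For a party with axes $a,a'$, and for signs $t,t'=\pm1$, define
$$F_{tt'}=\tfrac14\left[(1+\tfrac12tt'\,a\cdot a')I+(ta+t'a')\cdot\sigma\right].$$
This adapts Busch's joint measurement [23]. The marginals of $F_{tt'}$ are the projectors of the two measurements.

Since $|ta+t'a'|^2\le2(1+\tfrac12tt'\,a\cdot a')^2$, each $F_{tt'}$ is a positive multiple of a factor allowed in (S10). The numbers $\mathrm{Tr}[\rho\bigotimes_jF^{(j)}_{t_jt_j'}]$ therefore form a joint probability distribution for all $2n$ outcomes, with the correct marginals. This is a local hidden-variable model.

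**Partial transpose.** Let $\Gamma$ be a partial transposition, and put $W=(GG^\dagger)^\Gamma-sI$. For a unit vector $z$, the matrix $(zz^\dagger)^\Gamma$ has trace one and Hilbert–Schmidt norm one. The argument for (S1) therefore gives $|z^\dagger Wz|\le\sqrt{2ts}+t$, except with probability $2e^{-t}$.

Take $t=5D$ and a $1/4$-net of the unit sphere with at most $9^{2D}$ points. For $s\ge100D$,
$$\|W\|\le2(\sqrt{10Ds}+5D)<s.$$
This holds for all cuts, except with probability at most $2^{n+1}e^{-0.6D}$. All partial transposes of $\omega$ are then positive.

## References

[1] Y.-C. Ma and M.-H. Yung, arXiv:1705.00813; npj Quantum Inf. **4**, 34 (2018).

[2] J. Gao *et al.*, Phys. Rev. Lett. **120**, 240501 (2018).

[3] S. Lu *et al.*, Phys. Rev. A **98**, 012315 (2018).

[4] D. Koutný *et al.*, Sci. Adv. **9**, eadd7131 (2023).

[5] A. García-Velo *et al.*, arXiv:2602.04366.

[6] P. Badziąg, Č. Brukner, W. Laskowski, T. Paterek, and M. Żukowski, Phys. Rev. Lett. **100**, 140403 (2008).

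[7] I. Frérot and T. Roscilde, arXiv:2101.02038; I. Frérot, F. Baccari, and A. Acín, arXiv:2107.03944.

[8] D. Lu *et al.*, Phys. Rev. Lett. **116**, 230501 (2016); C. Carmeli *et al.*, Phys. Rev. Lett. **116**, 230403 (2016).

[9] P. Liu, Z. Liu, S. Chen, and X. Ma, Phys. Rev. Lett. **129**, 230503 (2022).

[10] S. J. Szarek, Phys. Rev. A **72**, 032304 (2005); G. Aubrun and S. J. Szarek, Phys. Rev. A **73**, 022109 (2006).

[11] G. Aubrun, S. J. Szarek, and D. Ye, Commun. Pure Appl. Math. **67**, 129 (2014).

[12] J. Kiefer, Ann. Statist. **2**, 849 (1974).

[13] S. L. Braunstein *et al.*, Phys. Rev. Lett. **83**, 1054 (1999).

[14] B. Wu, J. Sun, Q. Huang, and X. Yuan, Quantum **7**, 896 (2023).

[15] K. Chandramouli, N. Siekierski, B. N. Bakalov, and D. Baron, arXiv:2611.23827.

[16] G. Tóth and O. Gühne, Phys. Rev. Lett. **94**, 060501 (2005).

[17] A. Coladangelo, J. Li, and J. Slote, arXiv:2607.27184.

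[18] O. Gühne, C.-Y. Lu, W.-B. Gao, and J.-W. Pan, Phys. Rev. A **76**, 030305 (2007).

[19] G. Aubrun, Random Matrices Theory Appl. **1**, 1250001 (2012).

[20] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[21] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).

[22] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[23] P. Busch, Phys. Rev. D **33**, 2253 (1986).
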